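\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sb}{\overline{\mathcal S}}

\begin{document}

\title{Homology manifold transversality by attaching handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the transversality theorem of Johnston and Ranicki:
a map from an $m$-dimensional $ANR$ homology manifold to a space with a
codimension $q$ bundle subspace $Q$ is $s$-cobordant to a map transverse
to $Q$. The proof treats all $q$ together, and needs $m-q\geq 6$ in place of
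$m-q\geq 7$. It uses the Bryant-Ferry-Mio-Weinberger theorem only through its
statement. Like the original proof, it starts from a $TOP$ reduction of the
Spivak fibration. The codimension $q$ splitting theorem is obtained in the
same range.
\end{abstract}

\maketitle

\section*{Contents}
\begin{itemize}
\item[~] Introduction
\item[1.] Surgery on homology manifolds
\item[2.] Twisting a transverse manifold
\item[3.] Transverse handles
\item[4.] Transversality up to $s$-cobordism
\item[5.] The splitting obstruction
\item[~] References
\end{itemize}

\section*{Introduction}

An {\it $m$-dimensional homology manifold} is a finite-dimensional $ANR$ whose
local homology groups are those of ${\mathbb R}^m$. Such a space need have no
charts, so a map from it cannot be made transverse by the usual local
arguments. Johnston and Ranicki \cite{JR} showed that transversality can
nevertheless be achieved after an $s$-cobordism. This paper gives a shorter
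proof. All manifolds and homology manifolds are compact, and ``manifold'' on
its own means topological manifold.

\medskip

\noindent{\bf Definition} (i) A {\it codimension $q$ bundle subspace} of a
space $P$ ($q\geq1$) is a subspace $Q$ with a topological $q$-block bundle
$\xi$ and a decomposition $P=E(\xi)\cup_{S(\xi)}R$. Given a map $N\to Q$, write
$(E(N),S(N))$ for the pullback of the disc and sphere bundle pair
$(E(\xi),S(\xi))$.\\
(ii) A map $f:M\to P$ from an $m$-dimensional homology manifold is
{\it transverse} to $Q$ if $N=f^{-1}(Q)$ is an $(m-q)$-dimensional homology
manifold and
$$M~=~E(N)\cup_{S(N)}Z~,$$
with $f$ the bundle map on $E(N)$ and $f(Z)\subset R$.\\
(iii) The map $f$ is {\it $s$-transverse} to $Q$ if it extends over a homology
manifold $s$-cobordism $(W;M,M')$ to a map which is transverse on $M'$.

\medskip

For a disc bundle, and so for every block bundle with $q\leq2$, this is the
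ordinary pullback. For a general block bundle with $q\geq3$ the pullback to a
homology manifold is understood as in \cite{Jo} and \cite{JR}; it enters
through Lemma \ref{formal} (iv).

Johnston \cite{Jo} proved $s$-transversality for $m-q\geq6$ when $q\geq3$, and
when $q=1$ under a $\pi$-$\pi$ hypothesis. Theorem 0.2 of \cite{JR} asserts it
for all $q$ when $m-q\geq7$. We prove:

\begin{theorem}\label{main}
Let $M$ be a closed $m$-dimensional homology manifold whose Spivak fibration
has a $TOP$ reduction, and let $Q\subset P$ be a codimension $q$ bundle
subspace. If $m-q\geq6$ then every map $f:M\to P$ is $s$-transverse to $Q$.
\end{theorem}

The reduction is not listed as a hypothesis in \cite{JR}, because that paper
relies throughout on the theorem of Ferry and Pedersen \cite[16.6]{FP} that one
always exists. Granting that theorem, Theorem \ref{main} contains the result
of \cite{JR} in full. However, Hebestreit, Land, Weiss and Winges \cite{HLWW}
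have shown that it is incompatible with the unrestricted form of the theorem of
Bryant, Ferry, Mio and Weinberger \cite{BFMW}. The latter now carries a
reducibility hypothesis \cite{Err}, and the former is in doubt \cite{LV}. We
therefore display the hypothesis and use only the corrected form of
\cite{BFMW}. A homology manifold with no $TOP$ reduction, if there is one, is
covered neither by the proof in \cite{JR} nor by ours.

\medskip

The proof in \cite{JR} repeats the infinite construction of \cite{BFMW}
compatibly with bundles and with codimension 1 decompositions, and then
establishes a splitting theorem with obstructions in Wall's $LS$-groups. For
$q\leq2$ it alters a patch structure twice by an action of these groups, and for
$q\geq3$ it appeals to \cite{Jo}. None of these steps is needed here.

Instead, we take a normal map $V\to M$ from a manifold and make $V$ transverse.
One cut and paste turns $V$ into a Poincar\'e space which has the homotopy type
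of a transverse homology manifold, and which still contains a large manifold
patch (Chapter 2). The main observation is that this property survives the
attachment of any handle of index $\leq m-2$ in the patch (Chapter 3). The
reason is that the handle meets both the submanifold and its complement in
products with a disc of dimension $\geq3$, so the $\pi$-$\pi$ theorem applies
to each. Ordinary surgery, using only such handles, then leads back to $M$
(Chapter 4).

\medskip

The same framework gives the splitting theorem \cite[Theorem 0.1]{JR}, which
plays no part in the proof of Theorem \ref{main}. Suppose that $Q$ and
$(R,S(\xi))$ are Poincar\'e, of dimensions $m-q$ and $m$. A simple homotopy
equivalence $f:M\to P$ {\it splits} if it is $s$-cobordant to a transverse map
restricting to simple homotopy equivalences $N\to Q$ and $Z\to R$.

\begin{theorem}\label{split}
For $M$ as in Theorem \ref{main}, such an $f$ has an obstruction
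$s_Q(f)\in LS_{m-q}(\Phi)$ in Wall's splitting obstruction group. It vanishes
if $f$ splits. If it vanishes and $m-q\geq6$, then $f$ splits.
\end{theorem}

Several ingredients are borrowed. Regluing along the boundary of a thickened
2-skeleton is the first stage of the construction in \cite{BFMW}, and is also
used in \cite{Jo} and \cite{JR}. Surgery within a manifold patch of a Poincar\'e
space goes back to Jones \cite{Jn}. Treating first the submanifold and then its
complement is the method of Wall \cite[Chapter 11]{Wa}.

\section{Surgery on homology manifolds}

Poincar\'e spaces and pairs are understood to be simple. Write $L_n(X)$ for the
simple surgery obstruction group of the fundamental groupoid of $X$, with the
orientation character suppressed. A {\it normal map} of Poincar\'e pairs is a
degree 1 map covered by a map of Spivak fibrations which respects the collapse
maps. If it is a simple homotopy equivalence on the boundary it has a surgery
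obstruction $\sigma_*$, which is additive under unions and composition
\cite{R1}. For manifolds of dimension $d\geq5$ we use the following theorems of
Wall \cite[Chapters 3, 5, 6]{Wa}, \cite{KS}.
\begin{itemize}
\item[(W1)] A normal map from a $d$-manifold with $\sigma_*=0$ can be made a
simple homotopy equivalence by interior surgeries, whose trace has handles of
index $\leq d/2+1$.
\item[(W2)] For a $d$-manifold $D$, each element of $L_{d+1}(D)$ is the
obstruction of a 2-connected normal map $K\to D\times I$ which is the identity
over $D\times0\cup\pa D\times I$ and a simple homotopy equivalence over
$D\times1$. The cobordism $K$ has handles of index $\leq d/2+1$.
\end{itemize}

Let $\LL(X)$ be the 4-periodic spectrum with homotopy groups $L_*(X)$, and put
$\LL=\LL({\rm pt.})$. Let $\HH(X)$ be the spectrum of $\LL$-homology of $X$. The
assembly map $A:\HH(X)\to\LL(X)$ gives Ranicki's exact sequence
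\cite[Chapter 25]{R3}
$$\dots\to H_{n+1}(X;\LL)\stackrel{A}{\to}L_{n+1}(X)\to\Sb_{n+1}(X)\to
H_n(X;\LL)\stackrel{A}{\to}L_n(X)\to\Sb_n(X)\to\dots~.$$
A normal map from a manifold to an $n$-dimensional Poincar\'e pair $X$ determines
a {\it cycle} $(D^n,S^{n-1})\to(\LL(X),\LL(\pa X))$, representing its surgery
obstruction. If $X$ is a homology manifold then the obstruction is controlled
over $X$, and this gives a canonical lift of the cycle to $(\HH(X),\HH(\pa X))$
(\cite{Q2}, \cite{BFMW}; see \cite{CP} for the controlled spectra).

\begin{definition}
A {\it marking} of a Poincar\'e pair $X$ consists of a $TOP$ reduction of its
Spivak fibration and a map
$$x~:~X\to\Omega^4(G/TOP)~\simeq~L_0(\Z)\times G/TOP~.$$
\end{definition}

Markings restrict to boundaries and to codimension 0 pieces, and pull back
along normal maps. The reduction gives a normal map $\psi:V\to X$ from a
manifold. The composite $x\psi$ classifies a normal map of manifolds
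$\chi:V'\to V\times D^4$, which is a homeomorphism over $V\times S^3$. Let
$\Theta(X)$ be the sum of the cycles of $\psi$ and $\chi$, the second shifted by
periodicity. By relative transversality it is well defined up to canonical
homotopy, and compatible with boundaries and unions. If $X$ is a homology
manifold, let $\Theta^c(X)$ be its controlled lift.

\begin{definition}
A {\it realization} of a marked pair $X$ is a simple homotopy equivalence of
pairs $Y\to X$ from a homology manifold, together with a null-homotopy of
$\Theta^c(Y)$, formed using the pulled back marking.
\end{definition}

Realizations restrict to boundaries, and can be glued along common parts of
boundaries. By assembly, a realization gives a null-homotopy of $\Theta(X)$. If
only $\pa X$ is realized, for example if it is empty, then the null-homotopy of
$\Theta(\pa X)$ closes up $\Theta(X)$ to a class
$$\theta(X)\in L_n(X)~.$$
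This class is additive for unions along realized parts of the boundary, and is
zero if the realization extends over $X$.

\begin{lemma}\label{formal}
{\rm (i)} A closed homology manifold $M$ with a $TOP$ reduction has a marking
for which the identity $M\to M$ is a realization.\\
{\rm (ii)} For any marked pair $X$, the image of $\theta(\pa X)$ in
$L_{n-1}(X)$ is zero.\\
{\rm (iii)} Let $F:X'\to X$ be a normal map which is a simple homotopy
equivalence on the boundary. If $X'$ has the pulled back marking, and
$\pa X'\simeq\pa X$ is realized, then
$$\theta(X)~=~F_*\theta(X')+\sigma_*(F)~.$$
{\rm (iv)} For a Poincar\'e pair $N$ with a map to $Q$, markings of $N$
correspond to markings of $E(N)$. A realization $Y\to N$ pulls back to a
realization $E(Y)\to E(N)$.
\end{lemma}

\begin{proof}
(i) The second summand of $\Theta^c(M)$ has class $x\cap\psi_*[V]_{\LL}$. Cap
product with $\psi_*[V]_{\LL}$ is the Poincar\'e duality isomorphism
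$$[M,\Omega^4(G/TOP)]~=~H^0(M;\LL)~\cong~H_m(M;\LL)$$
defined by the reduction \cite[Chapter 16]{R3}. So $x$ can be chosen to cancel
the first summand.\\
(ii) The cycle $\Theta(X)$ is a null-homotopy of $\Theta(\pa X)$ in $\LL(X)$.\\
(iii) If $\psi$ and $\chi$ are the normal maps for $X'$, then $F\psi$ and $\chi$
are those for $X$. Apply the composition formula \cite[4.3]{R1}.\\
(iv) A marking $(\nu,x)$ of $N$ corresponds to the pullback of $(\nu-\xi,x)$ to
$E(N)$. The normal maps $\psi,\chi$ for $E(Y)$ are then the pullbacks of those
for $Y$. Over small open subsets of $Y$ pulling back is the product with $D^q$,
so it preserves control. Thus it carries $\Theta^c(Y)$ and its null-homotopy to
$\Theta^c(E(Y))$ and a null-homotopy of it.
\end{proof}

The following is the only existence theorem for homology manifolds that we use.
We quote it relative to the boundary, as do \cite{Jo} and \cite{JR}. Call a pair
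{\it high-dimensional} if it has dimension $\geq7$, or is closed of dimension 6.

\begin{theorem}\label{bfmw}
{\rm (Bryant, Ferry, Mio and Weinberger \cite{BFMW}, \cite{Err})}\\
Let $X$ be a high-dimensional Poincar\'e pair of dimension $n$, with $TOP$
reducible Spivak fibration, such that $\pa X$ is a homology manifold.\\
{\rm (i)} If the periodic total surgery obstruction rel boundary
$\overline{s}(X)\in\Sb_n(X)$ vanishes, then $X$ is simple homotopy equivalent rel
$\pa X$ to a homology manifold.\\
{\rm (ii)} If $X$ is a homology manifold, then every element of $\Sb_{n+1}(X)$
is the structure invariant of a simple homotopy equivalence $X'\to X$ of
homology manifolds which is a homeomorphism on the boundary.
\end{theorem}

Here, up to sign, $\overline{s}(X)$ is the surgery obstruction of any normal map
$\psi:V\to X$, with control on the boundary, taken modulo assembly. The cycle of
$\chi$ is always assembled, so $\overline{s}(X)$ is the image of $\theta(X)$
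whenever the latter is defined. The structure invariant in (ii) is
$\overline{s}$ of the mapping cylinder. Its image in $H_n(X;\LL)$ is the
difference between the controlled obstructions of $V\to X'$ and of
$V\to X'\to X$.

\begin{prop}\label{realize}
Let $X$ be a high-dimensional marked pair of dimension $n$, with $\pa X$
realized.\\
{\rm (i)} If $\theta(X)=0$ then the realization extends over $X$.\\
{\rm (ii)} Given one extension $Y$ and any $\tau\in L_{n+1}(X)$, there is another
extension $Y'$ such that $\theta(X\times I)=\tau$ when the two ends are realized
by $Y$ and $Y'$.
\end{prop}

\begin{proof}
(i) Since $\overline{s}(X)=0$, there is a homology manifold $Y\simeq X$ with the
given boundary. The null-homotopy on the boundary closes up $\Theta^c(Y)$ to a
class $z\in H_n(X;\LL)$ with $A(z)=\theta(X)=0$. By exactness $z$ comes from
$\Sb_{n+1}(X)$, so by Theorem \ref{bfmw} (ii) we can change $Y$ to make $z=0$.\\
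(ii) Choose $Y'\to Y$ with structure invariant the image of $\tau$. This maps to
zero in $H_n(X;\LL)$, so the null-homotopy on the boundary extends over $Y'$. Now
$\theta(X\times I)$ and $\tau$ have the same image in $\Sb_{n+1}(X)$. Their
difference comes from $H_{n+1}(X;\LL)$, and is removed by changing the
null-homotopy of $\Theta^c(Y')$.
\end{proof}

\begin{cor}\label{pipi}
Let $(Y;\pa_0Y,\pa_1Y)$ be a marked Poincar\'e triad, with $\pa_1Y$
high-dimensional of dimension $n$. A realization of $\pa_0Y$ closes up
$\Theta(Y)$ to a class in $L_{n+1}(\pa_1Y\to Y)$. If this class is zero, and in
particular if $(Y,\pa_1Y)$ is 2-connected, then the realization extends over $Y$.
\end{cor}

\begin{proof}
The boundary of the class is $\pm\theta(\pa_1Y)$, so the realization extends over
$\pa_1Y$. Then $\theta(Y)$ is defined. It vanishes in the relative group, so it
comes from $L_{n+1}(\pa_1Y)$. By Proposition \ref{realize} (ii) and additivity,
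we can change the realization of $\pa_1Y$ rel boundary to make $\theta(Y)=0$.
\end{proof}

\section{Twisting a transverse manifold}

Fix $P=E(\xi)\cup_{S(\xi)}R$. Until the end of Chapter 4 assume that
$n=m-q\geq6$, so that $m\geq7$.

\begin{definition}
A {\it split space} is an $m$-dimensional Poincar\'e space
$X=E(N)\cup_{S(N)}Z$, with $N$ and $(Z,S(N))$ Poincar\'e, together with a map to
$P$ which is the bundle map on $E(N)$ and sends $Z$ to $R$. A marking of $X$
induces markings of $N$ and $Z$. A {\it split realization} of $X$ is a
realization of $N$, together with an extension over $Z$ of the pulled back
realization of $S(N)$.
\end{definition}

By Lemma \ref{formal} (iv), the pieces of a split realization glue to a
realization $Y\to X$ for which the composite $Y\to P$ is transverse to $Q$.

Let $V=B\cup_DC$ be a manifold cut along a hypersurface $D$. Let
$K\to D\times I$ be a normal map from a manifold cobordism $(K;D,D')$, which is
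the identity on $D$ and a simple homotopy equivalence $h$ on $D'$. The
{\it twist} of $V$ by $K$ is the Poincar\'e space
$$V_K~=~B\cup_h(K\cup_DC)~,$$
with its map to $B\cup(D\times I)\cup C=V$. This is a normal map with
obstruction $\sigma_*(K)$: the Pontrjagin-Thom construction on $K$ supplies the
homotopy which joins the collapse maps of the two patches. If $K\to D\times I$ is
2-connected then $V_K\to V$ is an equivalence of fundamental groupoids, by van
Kampen's theorem. The same construction applies when $V$ and $D$ have
boundary. A twist of a marked manifold is given the pulled back marking.

\begin{prop}\label{twist}
Let $V=E(N)\cup Z$ be a closed marked $m$-manifold with a transverse map to $P$.
There are a decomposition $V=B\cup_DC$ and a twist $V_K$ such that:
\begin{itemize}
\item[(i)] $B$ has only handles of index $\leq2$, and $D\subset V$ is an
equivalence of fundamental groupoids;
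\item[(ii)] $V_K$ is a split space, and its map to $P$ is transverse on the
manifold $K\cup C$;
\item[(iii)] $V_K$ has a split realization.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step I: the hypersurface.} Choose handle decompositions \cite[Essay III]{KS}
first of $N$ and then of $Z$, as follows. Let $B_N\subset N$ be the union of the
handles of index $\leq2$, and put $D_N=\pa B_N$. Build $Z$ on a collar of
$S(B_N)$, and let $B_Z$ be this collar together with the handles of index
$\leq2$. Its frontier $D_Z$ in $Z$ is a manifold with boundary $S(D_N)$. Set
$$B~=~E(B_N)\cup B_Z~,\qquad D~=~\pa B~=~E(D_N)\cup D_Z~.$$
Then $B$ has only handles of index $\leq2$. Both $N$ and $Z$ have dimension
$\geq6$, so they are obtained from $D_N\times I$ and $D_Z\times I$ by adding
handles of index $\geq3$ on the two sides. Hence $D_N\subset N$ and $D_Z\subset Z$
are 2-connected. Now (i) follows from van Kampen's theorem, and
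$$L_*(D_N)~=~L_*(N)~,\qquad L_*(D_Z)~=~L_*(Z)~.$$

{\bf Step II: the submanifold.} By (W2) choose $K_N\to D_N\times I$ with
obstruction $\theta(N)$, and let $N_0$ be the twist of $N$ by $K_N$. Lemma
\ref{formal} (iii) gives $\theta(N_0)=0$. Realize $N_0$ by Proposition
\ref{realize}. This also realizes $S(N_0)$.

{\bf Step III: the complement.} Consider the normal map
$$D_Z\cup S(K_N)~\to~D_Z\cup(S(D_N)\times I)~\cong~D_Z~,$$
which is a simple homotopy equivalence on the boundary. Its obstruction in
$L_{m-1}(D_Z)=L_{m-1}(Z)$ is the image of $\sigma_*(S(N_0)\to S(N))$. As $S(N_0)$
is realized, Lemma \ref{formal} (iii) identifies the latter with $\theta(S(N))$.
As $S(N)=\pa Z$, the image is zero by Lemma \ref{formal} (ii).

So (W1) applies. We regard the trace as a normal map $K_Z\to D_Z\times I$ which
is $S(K_N)$ on the side, the identity at one end and a simple homotopy
equivalence at the other. Make it 2-connected by interior surgery. The twist
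$Z_0$ of $Z$ by $K_Z$ has boundary $S(N_0)$, which is realized, so
$\theta(Z_0)\in L_m(Z_0)=L_m(D_Z)$ is defined. By (W2) extend $K_Z$ by a further
cobordism, a product on the side, with obstruction $\theta(Z_0)$. Lemma
\ref{formal} (iii) shows that the new twist has $\theta=0$, so the realization of
$S(N_0)$ extends over it. Take $K=E(K_N)\cup K_Z$.
\end{proof}

\section{Transverse handles}

We use topological transversality (\cite[Essay III]{KS}, \cite{M}, \cite{Q3},
\cite[9.5]{FQ}) in two forms.
\begin{itemize}
\item[(T1)] A map from a manifold to $P$ which is transverse on the boundary is
homotopic rel boundary to a transverse map.
\item[(T2)] Let $C=E(N)\cup Z$ be a manifold with a transverse map to $P$. A
codimension 0 embedding of $S^k\times D^j$ in the interior of $C$ can be shrunk
and isotoped so that the decomposition of $C$ meets it in the product of $D^j$
with a decomposition $S^k=E(F_0)\cup G_0$.
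\end{itemize}
In (T2), submanifold transversality makes $N$ meet the embedding in
$F_0\times D^j$. The bundle neighborhood is then made a product by the existence
and uniqueness of normal bundles: see \cite{KS2} and \cite[9.3]{FQ} for $q=2$,
and \cite{RS} for $q\geq3$. For $q=1$ this is the collaring theorem.

A {\it manifold patch} in a split space $X$ is a codimension 0 piece which is a
manifold, and on which the map to $P$ is transverse. An example is
$K\cup C\subset V_K$ in Proposition \ref{twist}.

\begin{prop}\label{handles}
Let $X$ be a marked split space with a split realization. Let $(Y;X,X')$ be the
trace of a sequence of surgeries in the interior of a manifold patch, with
handles of index $\leq m-2$. Suppose that the marking and the map to $P$ extend
over $Y$. Then, after a homotopy of this map, $X'$ is a split space in which the
surgered patch is a manifold patch, and the realization of $X$ extends to a
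realization of $Y$ which is split on $X'$.
\end{prop}

\begin{proof}
By induction it suffices to treat one handle $D^{k+1}\times D^j$, where
$j=m-k\geq3$. Write $X=E(N)\cup Z$, and position the attaching map by (T2). Since
$D^j$ is contractible, we can deform the map to $P$, keeping the decomposition of
$X$, until it is independent of the $D^j$ coordinate on $S^k\times D^j$. By (T1),
make it transverse on the core rel boundary, so that $D^{k+1}=E(F)\cup G$. Then
make it independent of $D^j$ on the whole handle. Now $Y=E(T)\cup U$, with
$$T~=~(N\times I)\cup(F\times D^j)~,\qquad U~=~(Z\times I)\cup(G\times D^j)~.$$
In particular $X'=E(N')\cup Z'$ is split, with the required manifold patch.
There are deformation retractions
$$T~\simeq~N'\cup_{F\times S^{j-1}}(F\times D^j)~,\qquad
U~\simeq~Z'\cup_{G\times S^{j-1}}(G\times D^j)~.$$
As $j\geq3$, the pairs $(T,N')$ and $(U,Z')$ are 2-connected.

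By Corollary \ref{pipi} the realization of $N$ extends over $T$. Pull it back to
$E(T)$. This realizes the part $Z\cup S(T)$ of $\pa U$, and by Corollary
\ref{pipi} again that realization extends over $U$. Glue the realizations of
$E(T)$ and $U$.
\end{proof}

Since $m/2+1\leq m-2$, the proposition applies to the cobordisms which (W1) and
(W2) provide on an $m$-dimensional patch.

\section{Transversality up to $s$-cobordism}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $M$ is connected. Mark and realize $M$ by Lemma \ref{formal}
(i). The Poincar\'e spaces constructed below come with normal maps to $M$ or to
a cylinder on $M$. These supply their markings and, up to homotopy, their maps
to $P$.

\smallskip

{\bf Step I: a split realization with a normal map to $M$.} Let $\phi:V\to M$ be
the normal map from a manifold given by the reduction. Make $\phi$ $k$-connected
by surgery, where $k=\lfloor m/2\rfloor$, and make $f\phi$ transverse by (T1).
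Proposition \ref{twist} gives $V=B\cup_DC$ and a twist
$$X_0~=~B\cup_hC_0~,\qquad C_0~=~K\cup C~,$$
with a split realization. Both $X_0$ and $M$ are realized, so by Lemma
\ref{formal} (iii) the normal map $X_0\to V\to M$ has surgery obstruction zero.

\smallskip

{\bf Step II: a split realization homotopy equivalent to $M$.} We first move the
surgery problem into the patch $C_0$. By Poincar\'e duality, the homology and
cohomology of $\phi$ with any local coefficients lie in degrees $k+1$ and $k+2$.
So, up to simple homotopy equivalence, $M$ is obtained from $V$ by attaching
cells of these two dimensions \cite{Wa2}. The pair $(V,C)$ is $(m-3)$-connected,
because $B$ has handles of index $\leq2$, and $k+1\leq m-3$, because $m\geq7$.
Hence all the cells can be attached to $C$, giving
$$M~\simeq~B\cup_DM_C~,\qquad M_C~=~C\cup\text{cells}~.$$
The spaces $D,B,M_C,M$ have the same fundamental group, so $(M_C,D)$ is a
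Poincar\'e pair by the five lemma \cite[2.7]{Wa}.

The map $X_0\to M$ is now the union of the identity of $B$ and a normal map
$C_0\to M_C$ from a manifold, which is $h$ on the boundary. The obstruction of
$C_0\to M_C$ in $L_m(M_C)=L_m(M)$ is zero by Step I. By (W1), surgery in $C_0$
gives a simple homotopy equivalence
$$X_1~=~B\cup_hC_1~\to~M~.$$
By Proposition \ref{handles}, $X_1$ has a split realization $M_1$.

\smallskip

{\bf Step III: the $s$-cobordism.} Realize the ends of $M\times[0,1]$ by $M$ and
$M_1$, and let
$$\tau~=~\theta(M\times[0,1])\in L_{m+1}(M)~=~L_{m+1}(C_1)~.$$
Apply (W2) to $C_1$ and $-\tau$, and glue on $B\times I$. The result is a normal
map
$$(Y;X_1,X_2)~\to~M\times([1,2];\{1\},\{2\})$$
which is a simple homotopy equivalence on the boundary and has obstruction
$-\tau$. By Proposition \ref{handles}, $M_1$ extends to a realization of $Y$
which restricts to a split realization $M_2$ of $X_2$. In particular
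$\theta(Y)=0$. Lemma \ref{formal} (iii) then gives $\theta(M\times[1,2])=-\tau$,
with the ends realized by $M_1$ and $M_2$. By additivity
$$\theta(M\times[0,2])~=~\tau-\tau~=~0~,$$
with the ends realized by $M$ and $M_2$.

Proposition \ref{realize} (i) now provides a homology manifold $(W;M,M_2)$ with a
simple homotopy equivalence to $M\times[0,2]$ extending those on the ends. This
is an $s$-cobordism. The composite $W\to M\to P$ is $f$ on $M$, and on $M_2$ it
is homotopic to the transverse map of the split realization. Insert this
homotopy on a collar of $M_2$.
\end{proof}

\section{The splitting obstruction}

Now let $P$ itself be a split space, and let $f:M\to P$ be a simple homotopy
equivalence. Put $n=m-q$. The group $LS_n(\Phi)$ is the $n$th homotopy group of
the homotopy fibre of the transfer
$$\xi^!~:~\LL(Q)\to\Omega^q\LL(P,R)$$
(\cite[Chapter 11]{Wa}, \cite[7.2]{R2}). By Lemma \ref{formal} (i), choose a
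marking of $P$ and a null-homotopy which make $f$ a realization. Since
$\Theta(P)$ is the union of $\Theta(E(Q))$ and $\Theta(R)$, its image in
$\LL(P,R)$ is $\xi^!\Theta(Q)$. So $f$ gives a null-homotopy $\omega$ of
$\xi^!\Theta(Q)$, and we define
$$s_Q(f)~=~[\Theta(Q),\omega]\in LS_n(\Phi)~.$$
Different choices change $\Theta(Q)$ and $\omega$ by assembled data. They
therefore change $s_Q(f)$ by a class from the fibre of
$\HH(Q)\to\Omega^q\HH(P,R)$. This map is an equivalence, by excision and the Thom
isomorphism, so $s_Q(f)$ is independent of the choices.

\begin{proof}[Proof of Theorem \ref{split}]
Suppose that $f$ splits, by an $s$-cobordism $(W;M,M')$ with $M'=E(N)\cup Z$. As
$\HH(W,M')$ is contractible, the null-homotopy of $\Theta^c(M)$ extends over $W$.
At the other end it gives a null-homotopy of the image of $\Theta^c(M')$ in
$\HH(M',Z)\simeq\Sigma^q\HH(N)$, and hence of $\Theta^c(N)$. Assembling, we obtain
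a null-homotopy of $\Theta(Q)$ whose transfer is homotopic to $\omega$. Thus
$s_Q(f)=0$.

Conversely, suppose that $s_Q(f)=0$ and $n\geq6$, and choose such a null-homotopy
of $\Theta(Q)$. By Proposition \ref{realize} (i), $Q$ has a realization.
Null-homotopies of $\Theta(Q)$ differ by elements of $L_{n+1}(Q)$, so by
Proposition \ref{realize} (ii) there is a realization $N\to Q$ inducing the chosen
one. Consider the triad
$$(P\times I;\ P\times0\sqcup E(Q)\times1,\ R\times1)~,$$
with the first part of its boundary realized by $M\sqcup E(N)$. Its class in
$L_{m+1}(R\to P)$ is the difference between $\omega$ and the transfer of the
chosen null-homotopy, which is zero. By Corollary \ref{pipi} the realization
extends over $P\times I$. This is an $s$-cobordism from $f$ to a split map.
\end{proof}

\end{document}
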